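\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\enp}{\hfill$\Box$\medskip}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\hv}{{\rm H}}
\newcommand{\tho}{\tilde{\rm H}}
\newcommand{\dth}{\tilde{\rm h}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}

\title{Leray Complexes and \\ Regularity of Tor for Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
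\begin{document}
\maketitle

\begin{abstract}
Let $I,J$ be square-free monomial ideals in $S=\KK[x_1,\ldots,x_n]$.
Kalai and Meshulam bounded the regularity of
$S/(I+J)=\Tor_0^S(S/I,S/J)$ in terms of $\reg(I)$ and $\reg(J)$.
We bound the regularity of all the higher Tor modules: If
$\reg(I),\reg(J) \leq d$, where $d \geq 2$, then for $i \geq 1$
$$\reg \Tor_i^S(S/I,S/J) \leq C_d \, i^{d-1}~,$$
where $C_d$ depends neither on $n$ nor on $\KK$. The exponent $d-1$ is
best possible for every $d$. Bounds that are polynomial in $i$ and
independent of $n$ are also proved for arbitrary monomial ideals, for Tor
of several modules, and for Tor over monomial quotients of $S$.
\end{abstract}

\section{Introduction}

Let $\KK$ be a field, $S=\KK[x_1,\ldots,x_n]$ and
$\fm=(x_1,\ldots,x_n)$. The {\it regularity} of a finitely generated
graded $S$-module $M$ is
$$\reg(M)=\max\{j-i : \Tor_i^S(M,\KK)_j \neq 0\}
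=\max\{j+k : \hv^j_{\fm}(M)_k \neq 0\}~,$$
with $\reg(0)=-\infty$. For $A \subset V=[n]$ write
$x_A=\prod_{v \in A}x_v$. A simplicial complex $X$ on $V$ has the ideal
$I_X=(x_A : A \not\in X)$ and the face ring $\KK[X]=S/I_X$. We write
$X[A]$ for induced subcomplexes and $\lk(X,A)$ for links. Homology is taken
over $\KK$, and $\dth_j(X)=\dim \tho_j(X)$. The complex $X$ is
{\it $e$-Leray} if $\tho_j(X[A])=0$ for all $A \subset V$ and $j \geq e$.
By Hochster's formula \cite{H75} this happens iff $\reg \KK[X] \leq e$.
In the theorems of this section all ideals are nonzero and proper. We prove

\begin{theorem}
\label{main}
For every $d \geq 2$ there is a constant $C_d$, independent of $n$ and
$\KK$, with the following property. If $I,J \subset S$ are square-free
monomial ideals of regularity at most $d$, then for $i \geq 1$
\begin{equation}
\label{emain}
\reg \Tor_i^S(S/I,S/J) \leq C_d \, i^{d-1}~.
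\end{equation}
\end{theorem}

The starting point is the case $i=0$, which was conjectured by Terai. It was
settled for square-free ideals by Kalai and Meshulam, as a statement on
intersections of Leray complexes. Herzog gave an algebraic proof for all
monomial ideals.

\begin{theorem}[Kalai--Meshulam \cite{KM}, Herzog \cite{He}]
\label{km}
If $I,J \subset S$ are monomial ideals, then
$$\reg S/(I+J) \leq \reg S/I + \reg S/J~.$$
\end{theorem}

For general graded modules the basic estimate on higher Tor is
\begin{equation}
\label{ehu}
\reg \Tor_i^S(M,N) \leq \reg(M)+\reg(N)+i~.
\end{equation}
It was proved by Eisenbud, Huneke and Ulrich \cite{EHU}, and for $i=0$ by
Caviglia \cite{Ca}, under the assumption that $\Tor_1^S(M,N)$ has Krull
dimension at most one. Theorem \ref{km} removes this assumption when $i=0$
and $M,N$ are monomial quotients of $S$. It cannot be removed for $i=1$,
since Terai and Sturmfels found monomial ideals with
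$\reg(I^2)>2\reg(I)$ (see \cite{St}). One is left with the question whether
$\reg(I)$, $\reg(J)$ and $i$ bound the regularity of $\Tor_i^S(S/I,S/J)$ at
all. This resembles Stillman's question, solved by Ananyan and Hochster
\cite{AH}, except that here the number of generators is unbounded.
Theorem \ref{main} answers it, and the following example shows that
(\ref{emain}) has the correct order of growth.

\medskip
\noindent {\bf Example:} Let $d \geq 2$, $i \geq 1$, $k=d-1$ and $t=i+k$.
Take variables $x_1,\ldots,x_t$, and a variable $y_e$ for each $k$-subset
$e \subset [t]$. Let $I_0=(x_f : |f|=k+1)$ and
$$I=I_0+(x_ey_e : |e|=k)~~,~~J=(x_1,\ldots,x_t)~.$$
The ideal $I_0$ belongs to a $(k-1)$-dimensional complex, and $I/I_0$ is
the direct sum of the modules $x_ey_e \cdot S/(x_v : v \not\in e)$. Hence
$\reg(I)=d$, while $\reg(J)=1$.

The module $\Tor_i^S(S/I,S/J)$ is the $i$-th Koszul homology of $S/I$ with
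respect to the $x_v$, and it splits according to the multidegree in these
variables. Let $U$ be the space of $(k-1)$-cochains of the simplex on
$[t]$, modulo coboundaries. The summand of multidegree $(1,\ldots,1)$ is
the $\KK[y]$-module $M$, generated in degree $t$, with the minimal
presentation
\begin{equation}
\label{pres}
\varphi: \bigoplus_{|e|=k} \KK[y] f_e \rightarrow U \otimes \KK[y]~~,~~
\varphi(f_e)=y_e[e]~.
\end{equation}
Every nonzero coboundary with minimal support $C$ gives a minimal generator
of $\ker \varphi$, so $\reg(M) \geq t+|C|-2$. Color $[t]$ as evenly as
possible with $k$ colors, and let $C$ consist of the $k$-sets that receive
all colors. Then $C$ supports a coboundary, namely the pullback of a top
cochain of the simplex on the colors. The support is minimal, because the
values of a cocycle supported in $C$ agree up to sign on any two members of
$C$ that differ in one vertex. Therefore
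$$\reg \Tor_i^S(S/I,S/J) \geq |C| \geq \Bigl(\frac{i}{d-1}\Bigr)^{d-1}~.$$

\medskip
The method also applies to ideals that are not square-free, and to more
than two of them. Let $\Tor_i^S(M_1,\ldots,M_r)$ denote the $i$-th homology
of the tensor product of free resolutions of $M_1,\ldots,M_r$ (see e.g.
\cite{BCH}).

\begin{theorem}
\label{multi}
Let $I_1,\ldots,I_r \subset S$ be monomial ideals of regularity at most
$\rho$, generated in degrees at most $d$. Then for $i \geq 0$
$$\reg \Tor_i^S(S/I_1,\ldots,S/I_r) \leq
r\binom{(i+1)d}{d}\,(\rho+rd^2)~.$$
\end{theorem}

For instance, $\Tor_1^S(S/I,S/J)=(I \cap J)/IJ$, and $\Tor_2^S(S/I,S/J)$ is
the kernel of $I \otimes_S J \rightarrow IJ$. Theorem \ref{km} gives
$\reg(I \cap J) \leq 2\rho$, and so
$$\reg(I \otimes_S J) \leq 2\binom{3d}{d}(\rho+2d^2)~.$$
The base ring may be singular as well. In the next statement regularity is
still taken over $S$.

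\begin{theorem}
\label{quot}
Let $\fa,I,J \subset S$ be monomial ideals of regularity at most $\rho$,
generated in degrees at most $d$. Suppose $\fa \subset I \cap J$ and let
$R=S/\fa$. Then for $i \geq 0$
$$\reg \Tor_i^R(S/I,S/J) \leq
3\binom{(i+1)d}{d}\,\bigl(\rho+(i+1)d^2\bigr)~.$$
\end{theorem}

Only Theorem \ref{main} is known to be sharp, and only up to the constant
$C_d$. For $r=2$ and $\rho=d$, Theorem \ref{multi} gives $O(i^d)$, and we do
not know whether (\ref{emain}) holds for all monomial ideals. Theorem
\ref{km} is used in the proofs and is not recovered by them.

There is no analogous bound for Ext. In the example with $d=2$, the monomial
$y_1 \cdots y_t$ is a minimal generator of ${\rm Hom}_S(S/J,S/I)=(I:J)/I$.
Nor can $S/I$ be replaced by an arbitrary multigraded module. Let $L$ be the
direct sum of the two free modules in (\ref{pres}), both generated in
degree one, and let a new variable $w$ act on the first by $\varphi$ and on
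the second by zero. Then $\reg(L)=1$, but a shift of $M$ is a direct summand
of $L/wL$.

Closest in spirit to our results is the theorem of Kim and Lew \cite{KL}
that tolerance complexes of $d$-collapsible complexes have Leray numbers
bounded independently of the number of vertices. For two monomial complete
intersections, Chardin, Minh and Trung \cite{CMT} proved that
$\reg(IJ) \leq \reg(I)+\reg(J)$.

Section \ref{s:ladder} extends Theorem \ref{km} to certain large families of
ideals. Theorem \ref{main} is proved in Section \ref{s:sqfree}, and Theorems
\ref{multi} and \ref{quot} in Section \ref{s:general}.

\section{Ladders of Monomial Ideals}
\label{s:ladder}

Vectors are ordered coordinatewise. For $a \in \mathbb{Z}^n$ let
$|a|=\sum_v a_v$, and let $\one_A$ be the indicator vector of $A$. Let
$G(I) \subset \NN^n$ be the set of exponents of the minimal generators of a
proper monomial ideal $I$. For $c \in (\NN \cup \{\infty\})^n$ let
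$I_{\leq c}=(x^g : g \in G(I),~g \leq c)$. We use the standard inequalities
\begin{equation}
\label{restr}
\reg S/I_{\leq c} \leq \reg S/I~~,~~\reg S/(I:x^a) \leq \reg S/I~.
\end{equation}
The first holds because the multigraded Betti numbers of $S/I_{\leq c}$ are
those of $S/I$ in degrees $\leq c$. The second holds because the exact
functor $M \mapsto M_{\geq a}(a)$ takes $S(-b)$ to $S(-\max(b-a,0))$. In
particular, induced subcomplexes and links of an $e$-Leray complex are
$e$-Leray.

A set $Q \subset \NN^n$ is {\it convex} if $\alpha \leq \beta \leq \gamma$
and $\alpha,\gamma \in Q$ imply $\beta \in Q$. For such $Q$ and a multigraded
module $M$, the sum $M|_Q=\bigoplus_{\alpha \in Q}M_\alpha$ is a subquotient
of $M$. Write $\KK[Q]=S|_Q$. The fibers $Q$ of an order preserving map from
$\NN^n$ to a finite poset are convex. A linear extension of the poset gives
a filtration of any finitely generated $\NN^n$-graded $M$ with factors
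$M|_Q$, hence
\begin{equation}
\label{filt}
\reg(M) \leq \max_Q \reg(M|_Q)~.
\end{equation}

Let $\cl$ be a finite family of proper monomial ideals. A {\it ladder} of
length $\ell$ in $\cl$ consists of ideals $L_1,\ldots,L_\ell \in \cl$ and
monomials $u_1,\ldots,u_\ell$ such that $u_j \in L_j$ for all $j$, and
$u_j \not\in L_k$ for $j<k$. The {\it type} of $\alpha \in \NN^n$ is the
family $\{L \in \cl : x^\alpha \in L\}$. It increases with $\alpha$. Let
$Q_s$ be the set of vectors of type $s$. For $a \in \NN^n$ and $E \subset V$
let
$$\Pi(a,E)=\{\alpha \geq a : \alpha_v=a_v \text{ for all } v \in E\}~.$$

\begin{proposition}
\label{ladder}
Let $\rho \geq 1$. Suppose that $\reg S/L \leq \rho-1$ for all $L \in \cl$,
and that all ladders in $\cl$ have length at most $m$. Then for every type
$s$ and every $\Pi=\Pi(a,E)$
$$\reg \KK[Q_s \cap \Pi] \leq |a|+m\rho~.$$
\end{proposition}

\noindent {\bf Proof:} Let $\fb=\sum_{L \in \cl-s}L$, and choose a minimal
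subfamily of $\cl-s$ with the same sum. Each of its members contains a
monomial that lies in none of the others. The subfamily thus forms a ladder,
and Theorem \ref{km} gives $\reg S/\fb \leq m(\rho-1)$. The module
$(S/\fb)|_\Pi$ is either zero, or isomorphic to
$$S/\bigl((\fb:x^a)+(x_v : v \in E)\bigr)$$
with its generator in degree $a$. By (\ref{restr}) and Theorem \ref{km}, its
regularity is at most $|a|+m(\rho-1)$.

Now $x^\alpha \not\in \fb$ iff the type of $\alpha$ is contained in $s$.
Hence there is an exact sequence
$$0 \rightarrow \KK[Q_s \cap \Pi] \rightarrow (S/\fb)|_\Pi \rightarrow N
\rightarrow 0~,$$
where $N$ has a filtration with factors $\KK[Q_{s'} \cap \Pi]$,
$s' \subsetneq s$. Let $\ell(s)$ be the largest $\ell$ for which there is a
chain $s_0 \subsetneq \cdots \subsetneq s_\ell=s$ of types of vectors. By
induction on $\ell(s)$
$$\reg \KK[Q_s \cap \Pi] \leq |a|+m(\rho-1)+\ell(s)~.$$
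Given such a chain, choose $\alpha_j \in Q_{s_j}$ and $L_j \in s_j-s_{j-1}$
for $1 \leq j \leq \ell$. The $L_j$ and the $x^{\alpha_j}$ form a ladder, so
$\ell(s) \leq m$. \enp

Ladders will be bounded by the skew form of Bollob\'{a}s' theorem \cite{Bo}
on two families of sets.

\begin{theorem}[Frankl \cite{Fr}, Kalai \cite{Ka}]
\label{skew}
Let $A_1,\ldots,A_\ell$ be sets of size at most $p$, and let
$B_1,\ldots,B_\ell$ be sets of size at most $q$. If
$A_j \cap B_j=\emptyset$ for all $j$, and $A_j \cap B_k \neq \emptyset$ for
$j<k$, then $\ell \leq \binom{p+q}{p}$.
\end{theorem}

We also need a simplicial description of Tor. The Taylor resolution of $S/I$
(see e.g. \cite{Ei}) has a basis indexed by the subsets
$\sigma \subset G(I)$. The element $\sigma$ has homological degree
$|\sigma|$, and its multidegree $\mu(\sigma)$ is the coordinatewise maximum
of its members. Let $W$ be the disjoint union of $G(I_1),\ldots,G(I_r)$. For
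$\sigma=\sigma_1 \sqcup \cdots \sqcup \sigma_r \subset W$ put
$\mu(\sigma)=\sum_l \mu(\sigma_l)$, and let
$$\Sigma_\alpha=\{\sigma \subset W : \mu(\sigma) \leq \alpha\}~.$$
In degree $\alpha$, the tensor product of the Taylor resolutions is the
augmented chain complex of $\Sigma_\alpha$, shifted by one. Thus
\begin{equation}
\label{taylor}
\Tor_j^S(S/I_1,\ldots,S/I_r)_\alpha \cong \tho_{j-1}(\Sigma_\alpha)~,
\end{equation}
and multiplication by monomials is induced by the inclusions among the
$\Sigma_\alpha$.

\begin{claim}
\label{replace}
Let $\Sigma \subset \Sigma'$ be complexes on $W$ that have the same faces
disjoint from a set $W_1 \subset W$. Suppose that for each such face $\tau$
there are sets $P(\tau) \subset P'(\tau) \subset W_1$ such that for
$\sigma \subset W_1$
$$\tau \cup \sigma \in \Sigma \Leftrightarrow \sigma \subset P(\tau)~~,~~
\tau \cup \sigma \in \Sigma' \Leftrightarrow \sigma \subset P'(\tau)~.$$
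If $P'(\tau) \neq \emptyset$ implies $P(\tau) \neq \emptyset$ whenever
$|\tau| \leq i$, then $\hv_j(\Sigma',\Sigma)=0$ for $j \leq i$.
\end{claim}

\noindent {\bf Proof:} Filter the relative chain complex by the number of
vertices outside $W_1$. The associated graded complex has one summand for
each $\tau$. This summand is the chain complex of the simplex on $P'(\tau)$
relative to the simplex on $P(\tau)$, shifted by $|\tau|$. It is acyclic
unless $P(\tau)=\emptyset \neq P'(\tau)$. In that case $|\tau| \geq i+1$, and
the summand is spanned by faces of dimension at least $i+1$. \enp

\noindent {\bf Remark:} Claim \ref{replace} is a variant of the nerve lemma.
Bounding by Theorem \ref{skew} the number of members of a family that matter
for small tests is the familiar method of representative families, see e.g.
Monien \cite{Mo}.

\section{Tor of Two Leray Complexes}
\label{s:sqfree}

Fix $d \geq 2$ and $i \geq 1$, and identify square-free multidegrees with
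subsets. We begin by counting the large faces of a Leray complex whose links
have homology.

\begin{claim}
\label{count}
Let $X$ be a $(d-1)$-Leray complex on a set $A$. The number of
$U \subset A$ such that $|U| \leq q$ and $\tho_*(\lk(X,A-U)) \neq 0$ is at
most $2^{d-1}\binom{q+d-1}{d-1}$.
\end{claim}

\noindent {\bf Proof:} We may assume that $|A| \geq d$, that $X$ is neither
void nor the simplex on $A$, and that $\KK$ is infinite. Let
$\fc=(x_{A-\sigma} : \sigma \in X)$. The dual form of Hochster's formula
\cite{ER} states that
$$\dim \Tor_p(\fc,\KK)_U=\dth_{p-1}(\lk(X,A-U))~.$$
In particular $\fc$ has projective dimension at most $d-1$. Factoring out a
regular sequence of $|A|-d$ linear forms, we get an ideal $\bar{\fc}$ in $d$
variables with the same graded Betti numbers. If $z$ is one of these
variables, then the module $\bar{\fc}/z\bar{\fc}$ has the same Betti numbers
over the remaining $d-1$ variables. Its total dimension in degrees $\leq q$
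equals $\dim \bar{\fc}_q \leq \binom{q+d-1}{d-1}$. The Koszul complex on
$d-1$ variables now gives the bound. \enp

Let
$$N=i+2d+d\,2^{d}\binom{i+3d-2}{d-1}~.$$

\begin{proposition}
\label{cube}
Let $X_1,X_2$ be $(d-1)$-Leray complexes on a set $A$ with $|A|>N$, and let
$T=\Tor_i(\KK[X_1],\KK[X_2])$ over $\KK[x_v : v \in A]$. Then the complex
\begin{equation}
\label{ecube}
0 \rightarrow T_{\one_A} \rightarrow \bigoplus_{|B|=1} T_{\one_A+\one_B}
\rightarrow \bigoplus_{|B|=2} T_{\one_A+\one_B} \rightarrow \cdots
\rightarrow T_{2 \cdot \one_A} \rightarrow 0
\end{equation}
is exact. Here $B \subset A$, and the maps are signed multiplications by the
variables.
\end{proposition}

\noindent {\bf Proof:} We may assume that $X_1,X_2$ are not void. Let
$F_1,F_2$ be the Taylor resolutions of their face rings. For basis elements
$f_1,f_2$ of $F_1,F_2$ let $C(f_1,f_2) \subset A$ be the intersection of their
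multidegrees. For $U \subset A$, the component of $F_1 \otimes F_2$ in degree
$2 \cdot \one_A-\one_U$ has a basis consisting of the pairs with
$C(f_1,f_2) \cap U=\emptyset$. The vector space duals of these components are
therefore the square-free components of a cochain complex $\cd$ of modules
over $Z=\KK[z_v : v \in A]$, with terms
$$\cd^j=\bigoplus_{(f_1,f_2)} Z/(z_v : v \in C(f_1,f_2))~.$$
The sum is over the pairs of total homological degree $j$, and $z_v$ acts as
the transpose of $x_v$. The dual of (\ref{ecube}) is the Koszul complex of the
$Z$-module $\hv^i(\cd)$ in degree $A$. We must show that $\hv^i(\cd)$ has no
Betti numbers in this degree.

Let $P$ be a minimal complex of free multigraded $Z$-modules quasi-isomorphic
to $\cd$. Its generators are counted by the Koszul hyperhomology of $\cd$. The
Koszul homology of $Z/(z_v : v \in C)$ consists of one copy of $\KK$ for each
$U \subset C$, in multidegree $U$ and homological degree $|U|$. Hence the
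generators of $P$ have square-free degrees, and the number of generators of
$P^j$ of degree $U$ is
$$\dim \hv_{j+|U|}(F_1^U \otimes_{\KK} F_2^U)~,$$
where $F_l^U$ is the quotient of $(F_l)_{\one_A}$ spanned by the basis elements
whose multidegree contains $U$.

Setting $x_v=1$ for $v \not\in U$ turns $F_l$ into a free resolution of the
face ring of $\lk(X_l,A-U)$. The complex $F_l^U$ is the part of degree $U$ in
the reduction of this resolution modulo the variables. So by Hochster's
formula the number above equals
\begin{equation}
\label{links}
\sum_{p_1+p_2=|U|-j} \dth_{p_1-1}(\lk(X_1,A-U)) \cdot
\dth_{p_2-1}(\lk(X_2,A-U))~.
\end{equation}
Only terms with $0 \leq p_1,p_2 \leq d-1$ contribute. Thus the degree $U$ of
any generator of $P^{i-1}$, $P^i$ or $P^{i+1}$ satisfies
\begin{equation}
\label{window}
i-1 \leq |U| \leq i+2d-1~.
\end{equation}
By (\ref{links}) and Claim \ref{count}, at most
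$2^{d-1}\binom{i+3d-2}{d-1}$ different degrees occur.

Join two of these generators by an edge if the corresponding entry of the
differential is nonzero. The complex
$P^{i-1} \rightarrow P^i \rightarrow P^{i+1}$ splits according to the connected
components of this graph, and so does $\hv^i(\cd)$. The degrees of adjacent
generators are nested, hence by (\ref{window}) they differ in at most $2d$
elements. It follows that the union of all degrees in one component has at
most
$$i+2d-1+2d \cdot 2^{d-1}\binom{i+3d-2}{d-1}<N$$
elements. The summand of $\hv^i(\cd)$ that belongs to the component is extended
from the polynomial ring on this union. As $|A|>N$, it has no Betti numbers in
degree $A$. \enp

\noindent {\bf Remark:} Formula (\ref{links}) is related by Alexander duality
to the $E^1$ term of the spectral sequence of Kalai and Meshulam \cite{KM}.

\medskip
Now let $X_1,X_2$ be $(d-1)$-Leray complexes on $V$, let $I_l=I_{X_l}$, and let
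$T=\Tor_i^S(S/I_1,S/I_2)$. For $B \subset A \subset V$ consider
$$M_B=\bigoplus_{\beta \in \NN^{V-A}} T_{\one_A+\one_B+2\beta}~.$$
We grade it by $\beta$ and view it as a module over
$S_0=\KK[x_v : v \not\in A]$, with $x_v$ acting as multiplication by $x_v^2$.

\begin{proposition}
\label{slice}
$\displaystyle \reg(M_B) \leq 2d\binom{id+d-1}{d-1}~.$
\end{proposition}

\noindent {\bf Proof:} For $l=1,2$ and $U \subset A-B$ with $|U| \leq id$, let
$$L_{l,U}=(x_{g-A} : g \in G(I_l),~g \cap U=\emptyset) \subset S_0~.$$
Let $\cl$ consist of those $L_{l,U}$ that are proper. Since $L_{l,U}$ is the
ideal of $\lk(X_l[V-U],A-U)$, we have $\reg S_0/L \leq d-1$ for $L \in \cl$.

Consider a ladder with ideals $L_{l,U_j}$ and monomials $u_j$, where $l$ is
fixed. Choose $g_j \in G(I_l)$ disjoint from $U_j$ such that $x_{g_j-A}$
divides $u_j$. Since $L_{l,U_j}$ is proper, $g_j \not\subset A$, and so
$|g_j \cap A| \leq d-1$. For $j<k$ the set $g_j \cap A$ meets $U_k$. By Theorem
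\ref{skew} the length of this ladder is at most $\binom{id+d-1}{d-1}$. Ladders
in $\cl$ are at most twice as long. By (\ref{filt}) and Proposition
\ref{ladder} with $a=0$ and $E=\emptyset$, it remains to show that
$M_B|_{Q_s}$ is a direct sum of copies of $\KK[Q_s]$ for every type $s$.

For $H_l \subset G(I_l)$ let $\Gamma(H_1,H_2)$ be the complex of all
$\sigma_1 \sqcup \sigma_2$ with $\sigma_l \subset H_l$, such that
$g_1 \cap g_2 \cap (A-B)=\emptyset$ whenever $g_1 \in \sigma_1$ and
$g_2 \in \sigma_2$. Let
$$G_l(\beta)=\{g \in G(I_l) : g \subset A \cup \supp \beta\}~~,~~
G_l^s=\bigcup_{\beta \in Q_s}G_l(\beta)~.$$
By (\ref{taylor}), $(M_B)_\beta=\tho_{i-1}(\Gamma(G_1(\beta),G_2(\beta)))$. For
$\beta \in Q_s$ we apply Claim \ref{replace} to the two inclusions
$$\Gamma(G_1(\beta),G_2(\beta)) \subset \Gamma(G_1^s,G_2(\beta)) \subset
\Gamma(G_1^s,G_2^s)~,$$
with $W_1=G(I_l)$ for the $l$-th inclusion. Let $\tau$ be a face in the other
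part with $|\tau| \leq i$, and let $U$ be the set of elements of $A-B$ covered
by its members. Then $|U| \leq id$. If $P'(\tau) \neq \emptyset$, then
$x^{\beta'} \in L_{l,U}$ for some $\beta' \in Q_s$. Hence $x^\beta \in L_{l,U}$,
that is $P(\tau) \neq \emptyset$. The inclusions therefore identify
$(M_B)_\beta$ with $\tho_{i-1}(\Gamma(G_1^s,G_2^s))$ for all $\beta \in Q_s$,
compatibly with multiplication by monomials. \enp

\noindent {\bf Proof of Theorem \ref{main}:} Write $I=I_{X_1}$ and $J=I_{X_2}$,
and let $T$ be as above. By (\ref{taylor}), multiplication by $x_v$ is bijective
on $T_\alpha$ whenever $\alpha_v \geq 2$. Suppose that
$\hv^j_{\fm}(T)_a \neq 0$ for some $a \in \mathbb{Z}^n$. Then $a_v \leq 1$ for
all $v$, since otherwise the \v{C}ech complex of $T$ in degree $a$ is the cone of
an isomorphism. Let $A=\{v : a_v=1\}$. The \v{C}ech complex in degree $a$ is the
total complex of a double complex with terms
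$$T_{\one_A+\one_B+2 \cdot \one_Y}~~,~~B \subset A~~,~~
\{v : a_v<0\} \subset Y \subset V-A~,$$
placed in bidegree $(|B|,|Y|)$.

First fix $Y$. In the Taylor resolution of $\KK[X_l]$ keep the basis elements
whose degree lies in $A \cup Y$, and set $x_v=1$ for $v \in Y$. This gives a free
resolution of the face ring of $\lk(X_l[A \cup Y],Y)$. So the complex in the
$B$-direction is (\ref{ecube}) for these two $(d-1)$-Leray complexes on $A$. It
cannot be exact for every $Y$, and Proposition \ref{cube} gives $|A| \leq N$.

Next fix $B$, and let $a'$ be the restriction of $a$ to $V-A$. The complex in the
$Y$-direction is the \v{C}ech complex of $M_B$ in degree $a'$. For some $B$ it has
nonzero cohomology in position $j-|B|$, so that $j-|B|+|a'| \leq \reg(M_B)$. By
Proposition \ref{slice}
$$j+|a| \leq |A|+|B|+\reg(M_B) \leq 2N+2d\binom{id+d-1}{d-1}~.$$
The right hand side is a polynomial in $i$ of degree $d-1$, whose coefficients
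depend only on $d$. \enp

\section{Tor of General Monomial Ideals}
\label{s:general}

Let $\ci$ be a finite set of nonzero proper monomial ideals of regularity at most
$\rho$, generated in degrees at most $d$. Fix $i \geq 0$ and $D \geq 1$, and put
$h=\binom{(i+1)d}{d}$. We divide $\NN^n$ into convex sets $Q$ with
$\reg \KK[Q]$ bounded, on which the low Tor modules of members of $\ci$ are
constant.

Let $\cc$ be the set of $c \in (\NN \cup \{\infty\})^n$ with at most $id$ finite
coordinates. For $g \in \NN^n$ and $c \in \cc$, we have $g \leq c$ iff the sets
$$\{(v,j) : 1 \leq j \leq g_v\}~~,~~\{(v,c_v+1) : c_v<\infty\}$$
are disjoint. Theorem \ref{skew} thus gives:
\begin{itemize}
\item[$(*)$] If $|g_j| \leq d$, $c_j \in \cc$ and $g_j \leq c_j$ for
$1 \leq j \leq \ell$, and $g_j \not\leq c_k$ for $j<k$, then $\ell \leq h$.
\end{itemize}
Let $\cl=\{I_{\leq c} : I \in \ci,~c \in \cc\}$. By $(*)$, all ladders in this
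finite family have length at most $h|\ci|$.

Let $s$ be the type of a vector $\alpha^0$ with respect to $\cl$. For
$I \in \ci$, choose a minimal subset $H$ of $\{g \in G(I) : g \leq \alpha^0\}$
such that every $c \in \cc$ with $I_{\leq c} \in s$ lies above a member of $H$.
Each $g \in H$ is then the only member of $H$ below some such $c$, so
$|H| \leq h$ by $(*)$. Let $A_s$ be the union of the supports of the vectors
chosen for all $I \in \ci$. Then $|A_s| \leq dh|\ci|$, and
\begin{itemize}
\item[$(**)$] for $I \in \ci$ and $c \in \cc$, whether $I_{\leq c} \in s$ depends
only on the coordinates of $c$ in $A_s$.
\end{itemize}

Subdivide $Q_s$ according to the values of $\min(\alpha_v,D)$ for $v \in A_s$,
and call the resulting sets {\it cells}. A cell has the form
$Q=Q_s \cap \Pi(a,E)$, where $a$ is supported in $A_s$, all $a_v \leq D$, and
$E=\{v \in A_s : a_v<D\}$. By (\ref{restr}) and Proposition \ref{ladder}
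\begin{equation}
\label{cell}
\reg \KK[Q] \leq |\ci|\,h\,(\rho+dD)~.
\end{equation}
For such a cell, and for $I \in \ci$, let
$$S_Q=S[x_v^{-1} : v \not\in E]~~,~~I^s=\sum_{\alpha \in Q_s} I_{\leq \alpha}~.$$

\begin{proposition}
\label{const}
Let $I_1,\ldots,I_r \in \ci$, with repetitions allowed, and suppose that
$D \geq d \cdot \min(r,i+1)$. Let $Q \subset Q_s$ be a cell and let
$\alpha \in Q$. Write
$$T_j=\Tor_j^S(S/I_1,\ldots,S/I_r)~~,~~T_j^s=\Tor_j^S(S/I_1^s,\ldots,S/I_r^s)~.$$
\begin{itemize}
\item[(i)] The natural map $(T_j^s)_\alpha \rightarrow (T_j)_\alpha$ is bijective
for all $j$.
\item[(ii)] The localization map
$(T_j^s)_\alpha \rightarrow (T_j^s \otimes_S S_Q)_\alpha$ is bijective for
$j \leq i$ and surjective for $j=i+1$.
\end{itemize}
\end{proposition}

\noindent {\bf Proof:} The ideals $I_l$ and $I_l^s$ have the same generators below
$\alpha$, so (i) follows from (\ref{taylor}). For (ii), let $W$ be the disjoint
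union of the $G(I_l^s)$. The localization map is induced by the inclusion of
$\Sigma_\alpha$ in
$$\Sigma'=\{\sigma \subset W : \mu(\sigma) \leq \alpha \text{ on } E\}~.$$
We have to show that $\hv_j(\Sigma',\Sigma_\alpha)=0$ for $j \leq i$. For
$0 \leq p \leq r$ let
$$\Sigma^p=\Bigl\{\sigma \subset W : \mu(\sigma) \leq \alpha \text{ on } A_s~,~
\sum_{l>p}\mu(\sigma_l) \leq \alpha\Bigr\}~.$$
Then $\Sigma_\alpha=\Sigma^0 \subset \cdots \subset \Sigma^r \subset \Sigma'$, and
it suffices to treat each inclusion separately. If $|\sigma| \leq i+1$, then all
coordinates of $\mu(\sigma)$ are at most $D$. As $\alpha \geq D$ on $A_s-E$, the
complexes $\Sigma^r$ and $\Sigma'$ have the same $i$-skeleton. This settles the
last inclusion.

To $\Sigma^{p-1} \subset \Sigma^p$ we apply Claim \ref{replace}, where $W_1$ is the
$p$-th part of $W$. The two complexes have the same faces $\tau$ disjoint from
$W_1$. For such a face let $\gamma \leq \alpha$ be the vector that equals
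$\mu(\tau)$ on $A_s$ and $\sum_{l>p}\mu(\tau_l)$ outside $A_s$. Then
$$P(\tau)=\{g \in W_1 : g \leq \alpha-\gamma\}~~,~~
P'(\tau)=\{g \in W_1 : g \leq \alpha-\gamma \text{ on } A_s\}~.$$
Suppose that $|\tau| \leq i$ and $g \in P'(\tau)$. Let $c$ equal $\alpha-\gamma$ on
$\supp \gamma$ and $\infty$ elsewhere. Let $c'$ equal $c$ on $A_s$ and $\infty$
elsewhere. Since $|\supp \gamma| \leq id$, both belong to $\cc$. Now $g \leq c'$,
and $g$ lies below some vector of type $s$. Hence $(I_p)_{\leq c'} \in s$, and by
$(**)$ also $(I_p)_{\leq c} \in s$. So there is a $g' \in G(I_p)$ with
$g' \leq c$ and $g' \leq \alpha$. This $g'$ belongs to $P(\tau)$. \enp

\noindent {\bf Proof of Theorem \ref{multi}:} Take $\ci=\{I_1,\ldots,I_r\}$ and
$D=rd$. By Proposition \ref{const}, for every cell $Q$
$$T_i|_Q \cong T_i^s|_Q \cong (T_i^s \otimes_S S_Q)|_Q~.$$
Two vectors of $Q$ differ only in coordinates whose variables are units of $S_Q$.
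The last module is therefore a direct sum of copies of $\KK[Q]$. Applying
(\ref{filt}) first to the types and then to the cells of each type, we get from
(\ref{cell})
$$\reg(T_i) \leq rh(\rho+rd^2)~.$$
\enp

\noindent {\bf Proof of Theorem \ref{quot}:} We pass from $S$ to $R$ by the
standard bar spectral sequence, which may be set up as follows. With all tensor
products taken over $\KK$, consider the two-sided bar constructions
$$\Lambda_p=S^{\otimes(p+2)}~~,~~N_p=S/I \otimes R^{\otimes p} \otimes S/J~.$$
Here $\Lambda$ is a simplicial algebra whose augmentation to $S$ is a
quasi-isomorphism, and $N$ is a simplicial $\Lambda$-module with homology
$\Tor_*^R(S/I,S/J)$. Form the bisimplicial $S$-module
$$\Omega_{p,m}=S \otimes \Lambda_p^{\otimes m} \otimes N_p~,$$
which for fixed $p$ is the bar construction of $S$ and $N_p$ over $\Lambda_p$. The
homology of its $p$-th column is
$$\Tor_*^{\Lambda_p}(S,N_p)=\Tor_*^S(S/I,R,\ldots,R,S/J)~,$$
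with $p$ copies of $R$. Taking homology in the $p$-direction first gives, by the
Eilenberg--Zilber and K\"{u}nneth theorems, the bar resolution of the $S$-module
$\Tor_*^R(S/I,S/J)$. This module is therefore the total homology of $\Omega$.

Take $\ci=\{\fa,I,J\}$ and $D=(i+1)d$, and let $Q \subset Q_s$ be a cell. Since
$\fa^s \subset I^s \cap J^s$, the same construction applies to these three ideals.
It gives a double complex $\Omega^s$ and $S$-linear maps
$$\Omega \leftarrow \Omega^s \rightarrow \Omega^s \otimes_S S_Q~.$$
Fix a degree $\alpha \in Q$. By Proposition \ref{const}, the columns of the cones of
both maps have no homology in positions $\leq i+1$. The same then holds for the
total complexes of the cones, so both maps induce isomorphisms on $\hv_i$ in degree
$\alpha$. As in the previous proof, $\Tor_i^R(S/I,S/J)|_Q$ is a direct sum of copies
of $\KK[Q]$. By (\ref{filt}) and (\ref{cell})
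$$\reg \Tor_i^R(S/I,S/J) \leq 3h\bigl(\rho+(i+1)d^2\bigr)~.$$
\enp

\end{document}
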